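# Physical Components, Diagonal Line Elements, and Rotating Bodies

Claude

*Autonomous unpublished manuscript*

## Abstract

When a line element is diagonal, rescaling each coordinate component by the square root of a metric coefficient gives local Lorentz components, and the speed of light formed from them is $c$. This article determines how far that result reaches for isolated bodies. In a Kerr field with nonzero mass and spin, no diagonal chart covers a sphere around the hole, or even a hemisphere, and none has a polar axis. No symmetry or asymptotic condition is placed on the chart. For general isolated vacuum fields, a diagonal chart that is Cartesian at infinity exists if and only if the field is static. Sharp limits are also found on how fast the off-diagonal terms of a moving or rotating body can decay.

## 1 INTRODUCTION

An observer near a non-rotating star can turn Schwarzschild coordinate differences into ruler and clock readings by multiplying each by a single factor. Klauber [1] showed that this works whenever the line element can be made diagonal. The rescaled *physical components* are then those of a co-moving Lorentz frame, and they give $c$ for the speed of light. He named the field of a rotating body as a case that needs care, because its usual line element has a cross term.

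A cross term in one chart, however, says little about other charts. Could a better grid, perhaps time dependent and without symmetry, remove every cross term? And which fields allow such a grid throughout their far zone?

DeTurck and Yang [2] proved that every smooth Riemannian three-metric is diagonal near each point, so the same holds for static spacetimes. Tod [3] derived curvature conditions that are necessary in higher dimensions. Gauduchon and Moroianu [4] used such conditions to exclude the complex and quaternionic projective spaces. Grant and Vickers [5] showed that an analytic four-metric can locally be reduced to two $2\times2$ blocks. For Kerr, Baines, Berry, Simpson and Visser [6] ruled out a diagonal spatial metric when unit lapse and manifest axial symmetry are also demanded. It is sometimes asserted that the Kerr metric is non-diagonal in all coordinates [7], but I know of no earlier proof that allows time dependent, asymmetric charts.

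Section 2 collects some standard facts. Section 3 proves the obstruction for Kerr. Section 4, which can be read independently of Section 3, shows that the static fields are exactly the isolated vacuum fields with a diagonal chart that is Cartesian at infinity. Section 5 applies the results to the speed of light. One question is not settled here: whether some small patch of Kerr has a diagonal chart.

Metrics and charts are smooth, $G=c=1$, and there is no summation convention.

## 2 PHYSICAL COMPONENTS: WHAT A DIAGONAL CHART REQUIRES

### 2.1 The Rescaling Rule

In a chart with $g_{00}<0<g_{ii}$, define the physical components of a displacement, and its *component speed* $v$, by

$$
dx^{\hat\mu}=\sqrt{|g_{\mu\mu}|}\,dx^\mu,\qquad v^2=\frac{\sum_i(dx^{\hat i})^2}{(dx^{\hat0})^2}. \tag{1}
$$

Let $\bar g$ be the diagonal part of $g$. Then $v=1$ for all light rays exactly when $\bar g$ vanishes on the null cone of $g$. A quadratic form vanishing on that cone is a multiple of $g$, and comparing diagonals gives $\bar g=g$. So the hypothesis of [1] is also necessary:

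*The rule (1) gives the speed $c$ in every direction if and only if the chart is diagonal.*

### 2.2 Two Identities

In a diagonal chart, let $e_\mu$ be the unit vector along $\partial_\mu$, called an *axis*, and put $\eta_\mu=g(e_\mu,e_\mu)$. Christoffel symbols with three different indices vanish. Hence

$$
\nabla_{e_\lambda}e_\mu\ \text{ is a multiple of }\ e_\lambda\qquad(\lambda\ne\mu). \tag{2}
$$

For different $\kappa,\lambda,\mu$, the vector $R(\partial_\kappa,\partial_\lambda)\partial_\mu$ lies in the span of $\partial_\kappa,\partial_\lambda,\partial_\mu$. Therefore

$$
R_{\kappa\lambda\mu\nu}=0\qquad(\kappa,\lambda,\mu,\nu\ \text{all different}). \tag{3}
$$

The idea of using (3) together with its derivatives comes from [3, 4].

## 3 THE ROTATING BLACK HOLE

### 3.1 Principal Planes

Assume $M\ne0$ and $a\neq0$. Put $\chi=a\cos\theta$, $\Sigma=r^2+\chi^2$ and $\Delta=r^2-2Mr+a^2$. We work in a region $r>r_0\ge|a|$ on which $\Delta>0$. For a black hole this may be the whole exterior. The Kerr metric has the orthonormal coframe

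$$
\begin{aligned}
\vartheta^0&=\sqrt{\Delta/\Sigma}\,(dt-a\sin^2\theta\,d\varphi), & \vartheta^1&=\sqrt{\Sigma/\Delta}\,dr,\\
\vartheta^2&=\sqrt\Sigma\,d\theta, & \vartheta^3&=\frac{\sin\theta}{\sqrt\Sigma}\big((r^2+a^2)d\varphi-a\,dt\big),
\end{aligned}
$$

with dual vectors $E_0,\dots,E_3$. The *principal planes* are $\Pi=\mathrm{span}(E_0,E_1)$ and $\Pi^\perp=\mathrm{span}(E_2,E_3)$. Their area forms are $\omega=\vartheta^0\wedge\vartheta^1$ and $\tilde\omega=\vartheta^2\wedge\vartheta^3$. These planes and forms are smooth on the rotation axis. Write

$$
\epsilon=\omega\wedge\tilde\omega,\qquad U=\omega+i\tilde\omega,\qquad \zeta=r-i\chi .
$$

We use two standard properties of Kerr [8, 9]. Its curvature is

$$
R_{\kappa\lambda\mu\nu}=-M\,\mathrm{Re}\Big[\zeta^{-3}\big(3U_{\kappa\lambda}U_{\mu\nu}+g_{\kappa\mu}g_{\lambda\nu}-g_{\kappa\nu}g_{\lambda\mu}-i\epsilon_{\kappa\lambda\mu\nu}\big)\Big]. \tag{4}
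$$

Its principal tensor $h=r\omega+\chi\tilde\omega$, the dual of the Killing–Yano tensor, obeys

$$
\nabla_\lambda h_{\mu\nu}=g_{\lambda\mu}\xi_\nu-g_{\lambda\nu}\xi_\mu,\qquad \xi=\partial_t. \tag{5}
$$

Directly from the coframe, $X(\chi)=\tilde\omega(X,\xi)$ for every vector $X$. In particular $\nabla\chi$ lies in $\Pi^\perp$. On the equatorial plane it is a nonzero multiple of $E_2$.

Now suppose a diagonal chart is given. For the rest of this section, components refer to its axes $e_\mu$, and $\kappa,\lambda,\mu,\nu$ are all different. Since $\tilde\omega$ is dual to $\omega$,

$$
U_{\mu\nu}=\pm iU_{\kappa\lambda},\qquad \tilde\omega_{\kappa\lambda}\tilde\omega_{\mu\nu}=-\omega_{\kappa\lambda}\omega_{\mu\nu}. \tag{6}
$$

Write $\zeta^{-3}=A+iB$. Then $B=\chi(3r^2-\chi^2)/\Sigma^3$ vanishes only on the equatorial plane. By (4) and (6), condition (3) reads

$$
6A\,\omega_{\kappa\lambda}\omega_{\mu\nu}=B\big(3\omega_{\kappa\lambda}\tilde\omega_{\mu\nu}+3\tilde\omega_{\kappa\lambda}\omega_{\mu\nu}-\epsilon_{\kappa\lambda\mu\nu}\big). \tag{7}
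$$

Suppose that at some event the axis $e_\kappa$ lies in a principal plane. Let $\alpha$ be the area form of that plane and $\alpha'$ that of the other. Let $V$ be the unit vector in the same plane with $V\perp e_\kappa$ and $\alpha(e_\kappa,V)=1$, and put $V_\lambda=g(V,e_\lambda)$. Then $\alpha'_{\kappa\lambda}=\alpha_{\mu\nu}=0$, and

$$
\alpha_{\kappa\lambda}=g(V,V)V_\lambda,\qquad \alpha'_{\mu\nu}=\epsilon(e_\kappa,V,e_\mu,e_\nu)=\eta_\lambda V_\lambda\,\epsilon_{\kappa\lambda\mu\nu}. \tag{8}
$$

Define $q_\lambda=g(V,V)\,\eta_\lambda V_\lambda^2$, so that $\sum_{\lambda\ne\kappa}q_\lambda=1$. At that event the left side of (7) vanishes, and its bracket equals $(3q_\lambda-1)\epsilon_{\kappa\lambda\mu\nu}$. Thus

$$
B\,(3q_\lambda-1)=0. \tag{9}
$$

### 3.2 The Equatorial Plane

At an equatorial event, $A=r^{-3}$, $B=0$ and $dB=3r^{-4}d\chi$. Equation (7) gives $\omega_{\kappa\lambda}\omega_{\mu\nu}=0$ for every pairing of the indices.

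Draw an edge between two indices when the corresponding component of $\omega$ is nonzero. No two edges are disjoint. So either all edges share a vertex $\kappa$, or they form a triangle that omits a vertex $\kappa$. In the first case $e_\kappa\in\Pi$, and in the second $e_\kappa\in\Pi^\perp$. Hence *at every equatorial event, some axis lies in a principal plane.*

Let $e_\kappa$ be any such axis, and write $\chi_\lambda=e_\lambda(\chi)$. Differentiating (7) along $e_\lambda$ gives

$$
2r\,e_\lambda(\omega_{\kappa\lambda}\omega_{\mu\nu})=(3q_\lambda-1)\,\chi_\lambda\,\epsilon_{\kappa\lambda\mu\nu}. \tag{10}
$$

The left side might be expected to involve the unknown bending of the grid lines. It does not, as we check in the two cases.

*Case $e_\kappa\in\Pi$.* Every component of $\omega$ without the index $\kappa$ vanishes at the event. So (2) gives $e_\lambda(\omega_{\mu\nu})=\nabla_\lambda\omega_{\mu\nu}$. By (5),

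$$
0=\nabla_\lambda h_{\mu\nu}=r\nabla_\lambda\omega_{\mu\nu}+\chi_\lambda\tilde\omega_{\mu\nu}.
$$

Note also that $V(\chi)=0$.

*Case $e_\kappa\in\Pi^\perp$.* Now $\omega(e_\kappa,\cdot)=0$ at the event. So (2) gives $e_\lambda(\omega_{\kappa\lambda})=\nabla_\lambda\omega_{\kappa\lambda}$. Also $V(\chi)=\tilde\omega(V,\xi)=-\xi_\kappa$. By (5),

$$
\eta_\lambda V(\chi)=\nabla_\lambda h_{\kappa\lambda}=r\nabla_\lambda\omega_{\kappa\lambda}+\chi_\lambda\tilde\omega_{\kappa\lambda}.
$$

In both cases (8) yields

$$
r\,e_\lambda(\omega_{\kappa\lambda}\omega_{\mu\nu})=\big(V_\lambda V(\chi)-q_\lambda\chi_\lambda\big)\epsilon_{\kappa\lambda\mu\nu}.
$$

Substituting in (10), we obtain a purely algebraic condition on the axes,

$$
(5q_\lambda-1)\,\chi_\lambda=2V_\lambda\,V(\chi)\qquad(\lambda\ne\kappa). \tag{11}
$$

### 3.3 Spheres and Discs

First, *no spacelike axis lies in $\Pi$ at any event of the chart.* For suppose $e_1\in\Pi$. Then $V$ is timelike, so $q_2,q_3\le0$. By (9) the event is equatorial, and by (11), $\chi_2=\chi_3=0$. But $d\chi$ also annihilates $e_1$ and $V$. Since $V,e_1,e_2,e_3$ form a basis, $d\chi=0$, which is false.

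It follows that the orthogonal projection $P$ of $e_1$ onto $\Pi^\perp$ never vanishes.

Second, *on the equatorial plane the angle between $P$ and $E_2$ takes only finitely many values.* Two possibilities remain from Section 3.2.

- Some $e_\kappa$ lies in $\Pi^\perp$. Then $\nabla\chi$ is in the span of $e_\kappa$ and $V$, so $\chi_\lambda=V_\lambda V(\chi)$. Equation (11) becomes $(5q_\lambda-3)V_\lambda V(\chi)=0$. Numbers equal to $0$ or $3/5$ cannot sum to $1$, so $V(\chi)=0$ and $e_\kappa=\pm E_2$. Thus $P$ is parallel or perpendicular to $E_2$.

- The axis $e_0$ lies in $\Pi$. For each $i$, (11) gives $\chi_i=0$ or $V_i^2=1/5$. There cannot be just one nonzero $\chi_i$, since $\nabla\chi\perp V$. There cannot be three, since $\sum V_i^2=1$. So there are two, and $\nabla\chi\perp V$ gives $E_2=(\pm e_i\pm e_j)/\sqrt2$. The projections of $e_i$ and $e_j$ have squared length $4/5$. The squared cosine of the angle between $P$ and $E_2$ is therefore $5/8$ or $0$.

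The plane $\Pi^\perp$ is the common kernel of $dr$ and $dt-a\sin^2\theta\,d\varphi$. The map $(t,r,\theta,\varphi)\mapsto(\theta,\varphi)$ therefore identifies it with the tangent plane of the unit sphere. This is the familiar reason why Kerr has no global principal null tetrad [10].

Call a sphere *enclosing* if this map has degree $d\ne0$ on it. Over such a sphere $\Pi^\perp$ has Euler number $2d$, so every section has a zero. As $P$ has none, the chart cannot cover the sphere.

Next take a disc whose boundary lies in the equatorial plane and winds once around the rotation axis. Trivialize $\Pi^\perp$ over the disc. If the chart covered it, $P$ would have winding number zero along the boundary. The angle between $P$ and $E_2$ is continuous and takes finitely many values there, so it is constant. Hence $E_2$ would also have winding number zero.

For a hemisphere, however, $E_2$ corresponds to the normal of the boundary circle and has winding number $\pm1$. Replacing the hemisphere by any other such disc changes this number by the Euler number of $\Pi^\perp$ over a sphere, which is even. So the chart cannot cover the disc.

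### 3.4 Polar Axes

Spherical, cylindrical and spheroidal grids escape Section 3.3, because they are singular along an axis. We exclude them separately.

Say that a diagonal chart has a *polar axis* if it has the form $(x^0,x^1,\rho,\psi)$, where $(x^0,x^1,\rho\cos\psi,\rho\sin\psi)$ is a smooth chart around a point with $\rho=0$. This axis need not be the rotation axis, and it may move.

Along each ray of constant $x^0,x^1,\psi$, the four unit vectors extend smoothly to $\rho=0$. Thus (3) holds there. So does (11) with $\lambda=2$, since its proof differentiates only along the ray. At $\rho=0$ the vectors $e_0,e_1$ do not depend on $\psi$, while $e_2$ runs through the unit circle orthogonal to them.

The real part of $\zeta^{-3/2}U(e_0,e_2)$ is linear in $e_2$, so it vanishes for some $\psi$. For that $\psi$, (6) gives

$$
\mathrm{Re}\big(\zeta^{-3}U_{02}U_{31}\big)=\pm\,\mathrm{Im}\big[(\zeta^{-3/2}U_{02})^2\big]=0 .
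$$

Then (4) gives $R_{0231}=\pm MB$, and so $B=0$. The whole polar axis therefore lies in the equatorial plane. Consequently $\nabla\chi$ is a nonzero vector orthogonal to $e_0$ and $e_1$.

For every $\psi$, one of the four unit vectors lies in a principal plane. If this were always $e_2$ or $e_3$, their plane would share infinitely many directions with a principal plane and would coincide with it. Then $e_0,e_1$ would lie in the other principal plane. So we may take $\kappa=0$ or $1$, with $V$ independent of $\psi$.

Equation (11) now says that

$$
(\pm5V_2^2-1)\,\chi_2=2V_2\,V(\chi)
$$

for every direction of $e_2$. Both $V_2$ and $\chi_2$ are first harmonics in the angle of $e_2$, and $\chi_2\not\equiv0$. The product $V_2^2\chi_2$ has a nonzero third harmonic unless $V_2\equiv0$. But if $V_2\equiv0$, the equation gives $\chi_2\equiv0$. This is a contradiction.

### 3.5 Kerr Conclusion

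**Result 1.** *In the exterior of a Kerr field with $Ma\neq0$:*

*(a) no diagonal chart covers an enclosing sphere;*

*(b) no diagonal chart covers a closed disc whose boundary lies in the equatorial plane and winds once around the rotation axis;*

*(c) no diagonal chart has a polar axis.*

Spheres and discs are simply connected. Parts (a) and (b) therefore also exclude any patchwork of diagonal charts whose axes agree on overlaps up to sign and order. Part (b) shows that the obstruction already occurs in contractible regions.

## 4 THE GENERAL ISOLATED SYSTEM

### 4.1 Charts That Are Cartesian at Infinity

For a general source there is no explicit curvature to work with, so we use the far zone. Consider

$$
ds^2=-N^2dt^2+\sum_iH_i^2\,(dx^i)^2 \tag{12}
$$

for $t$ in an open interval and $x$ in $\Omega=\{\max_i|x^i|>R\}$. Let $\gamma$ be the spatial metric. The eigenvalues of the extrinsic curvature $K$ are $k_i=\partial_tH_i/(NH_i)$.

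Call the chart *Cartesian at infinity* if, on each slice:

- (C1) $N$ and the $H_i$ lie between two positive constants;
- (C2) $k_i\to0$ as $|x|\to\infty$;
- (C3) $|\partial_i\ln H_j|\le w(x^i)$ for $i\neq j$, where $w$ is continuous and integrable on the real line.

These conditions are weaker than the usual asymptotic flatness. They hold for large $R$ whenever $g-\eta=O(|x|^{-\tau})$ and $\partial g=O(|x|^{-1-\tau})$ for some $\tau>0$, where $\eta$ is the Minkowski metric. They do not require the $H_i$ to have limits.

### 4.2 Integrating Inward from Infinity

One estimate serves for both directions of the argument. Let $z=(z_1,z_2,z_3)$ be bounded and $C^1$ on an octant $\{x^i\ge p^i\}$, and put $|z|=\max|z_i|$. Assume that $z_i\to0$ as $x^i\to\infty$, and that

$$
|\partial_iz_i|\le Cw(x^i)\,|z|+f_i. \tag{13}
$$

Assume also that $f_i\ge0$ has integral at most $F$ along every $x^i$ half-line in the octant.

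Put $W=C\sum_i\int_{x^i}^\infty w$ and $Z=\sup e^{-2W}|z|$. Integrating (13) from infinity gives

$$
|z_i|\le Z\int_{x^i}^\infty Cw\,e^{2W}\,dx^i+F\le\tfrac12Ze^{2W}+F .
$$

Hence $Z\le 2F$, that is,

$$
|z|\le2Fe^{2W}. \tag{14}
$$

In particular, $z=0$ when $F=0$.

### 4.3 Diagonal Implies Static

Suppose (12) is a vacuum metric satisfying (C1)–(C3). Put $\sigma_i=k_i-\sum_jk_j$. The momentum constraint is

$$
\partial_i\sigma_i+\sum_{j\ne i}(\sigma_i-\sigma_j)\,\partial_i\ln H_j=\mathrm{Ric}(e_0,\partial_i)=0. \tag{15}
$$

These are the Lamé–Maxwell equations of elasticity, with $\sigma_i$ in the role of the principal stresses.

Every point of $\Omega$ is the corner of an outward-pointing octant contained in $\Omega$. After reflecting coordinates, (14) applies there with $F=0$. So $\sigma_i=0$, hence $K=0$, and $\gamma$ is independent of time.

It remains to treat the lapse. With $K=0$, the evolution equations read $D_iD_jN=N\,\mathrm{Ric}_{ij}(\gamma)$ at each time. Let $N_0,N_1$ be the lapses at two times. Their ratio $\phi=N_1/N_0$ is bounded by (C1). As in the study of static potentials [11], the field $Y=N_0^2D\phi$ satisfies

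$$
D_iY_j=Y_j\,D_i\ln N_0-Y_i\,D_j\ln N_0. \tag{16}
$$

This is a linear homogeneous equation along every curve, so $Y$ vanishes everywhere or nowhere. Its right side is antisymmetric, so $|Y|$ is constant along integral curves of $Y$. On such a curve $\phi$ grows at the rate $|Y|/N_0^2$ per unit length.

Suppose $Y$ is nowhere zero. Fix a large coordinate sphere $S$, and follow the integral curve that starts at distance $L$ outside $S$. If it never meets $S$, then by (C1) it has infinite length and $\phi$ is unbounded. If it meets $S$, then $\phi$ has increased by at least $L\min_S|Y|/\sup N_0^2$. Since $L$ is arbitrary, either outcome contradicts the boundedness of $\phi$.

Thus $Y=0$ and $N(t,x)=n(t)N_0(x)$. Using $\int n\,dt$ as the time coordinate makes (12) static.

### 4.4 Static Implies Diagonal

Now take a static metric $-N^2dt^2+\gamma$ that is asymptotically flat in the standard form

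$$
N=1-\frac m{|y|}+O(|y|^{-2}),\qquad\gamma_{ij}=\Big(1+\frac{2m}{|y|}\Big)\delta_{ij}+O(|y|^{-2}), \tag{17}
$$

where each derivative improves the error by one power of $|y|$. Asymptotically flat static vacuum fields can always be put in this form [12]. No symmetry is assumed. The local theorem of [2] does not suffice, because we need one chart for the entire far zone.

Divide $\gamma$ by $1+2m/|y|$, which does not affect diagonality. Cut off the remaining deviation from $\delta$ between radii $R_1$ and $2R_1$, and use $R_1$ as the unit of length. This gives a metric $\hat\gamma$ on all of $\mathbb R^3$ with

$$
|\partial^n(\hat\gamma-\delta)|\le C_n\,\varepsilon\,(1+|y|)^{-2-n},\qquad\varepsilon=R_1^{-2},
$$

where the $C_n$ do not depend on $R_1$.

Put $w(s)=(1+s^2)^{-2/3}$ and $w_i=w(x^i)$. Below, $i,j,k$ are all different. For $|y-x|\le2$, the Christoffel symbols $\Gamma$ of $\hat\gamma$ obey

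$$
|\Gamma(y)|\le C\varepsilon\,w_iw_j,\qquad|\partial^n\Gamma(y)|\le C'_n\,\varepsilon\,w_1w_2w_3\quad(n\ge1). \tag{18}
$$

*The equation.* We seek a map $y=x+u(x)$. Let $v_i=\partial_iy$, let $v^i$ be the dual covectors, and put

$$
S_{ij}=\nabla_iv_j=\partial_i\partial_ju+\Gamma(v_i,v_j),\qquad b^l_{ij}=v^l(S_{ij}).
$$

Define $S_{kk}$ and $b^l_{kk}$ in the same way. Following Darboux's treatment of orthogonal systems as special conjugate systems [13], we first arrange that $b^k_{ij}=0$. To do so, impose the three equations

$$
v^k(\nabla_kS_{ij})=b^i_{ij}b^k_{ki}+b^j_{ij}b^k_{kj},\qquad k=1,2,3. \tag{19}
$$

Here $\nabla_kS_{ij}=\partial_1\partial_2\partial_3u+L_k$, where

$$
L_k=(\partial_{v_k}\Gamma)(v_i,v_j)+\Gamma(\partial_k\partial_iu,v_j)+\Gamma(v_i,\partial_k\partial_ju)+\Gamma(v_k,S_{ij}).
$$

So (19) is equivalent to

$$
\partial_1\partial_2\partial_3u=\sum_k\big[b^i_{ij}b^k_{ki}+b^j_{ij}b^k_{kj}-v^k(L_k)\big]v_k. \tag{20}
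$$

The right side contains no repeated derivative $\partial_i^2u$. This is what makes a direct iteration possible.

*Solving it.* Let $\mathcal X$ be the Banach space of continuous maps $f:\mathbb R^3\to\mathbb R^3$ with finite norm $\|f\|=\sup|f|/(w_1w_2w_3)$. Set

$$
u(x)=-\int_{x^1}^\infty\!\int_{x^2}^\infty\!\int_{x^3}^\infty f .
$$

Then $\partial_1\partial_2\partial_3u=f$. If $\|f\|\le\beta$, then

$$
|u|\le C\beta,\qquad|\partial_iu|\le C\beta\,w_i,\qquad|\partial_i\partial_ju|\le C\beta\,w_iw_j. \tag{21}
$$

For small $\beta$ and $\varepsilon$, (18) and (21) give $|S_{ij}|\le C(\beta+\varepsilon)w_iw_j$. Call the right side of (20) $\mathcal F(f)$. Each of its terms carries all three weights, and

$$
\|\mathcal F(f)\|\le C(\varepsilon+\beta^2),\qquad\|D\mathcal F(f)\|\le C(\varepsilon+\beta).
$$

Choose $\beta$ small, and then $\varepsilon$ small. Then $\mathcal F$ is a contraction of the ball of radius $\beta$ into the ball of radius $\beta/2$. Let $f$ be its fixed point.

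For smoothness we use translations as parameters, a device due to Angenent [14]. Replace $\hat\gamma(y)$ by $\hat\gamma(y+s)$, with $s$ small. By (18) and Taylor's theorem, the resulting contraction is a smooth function of $(s,f)$. Its fixed point therefore depends smoothly on $s$ in $\mathcal X$. By uniqueness, that fixed point is $f(\cdot+s)$.

Hence $f$ is smooth and all its derivatives belong to $\mathcal X$. In particular $\partial_k^2u=O(w_k)$, so $b^k_{kk}=O(w_k)$. Since $u$ is bounded and $Du$ is small, $x\mapsto y$ is a diffeomorphism of $\mathbb R^3$.

*Orthogonality.* Insert $S_{ij}=\sum_lb^l_{ij}v_l$ into the left side of (19). What remains is

$$
\partial_kb^k_{ij}=-b^k_{kk}\,b^k_{ij}.
$$

As $x^k\to\infty$, both $\partial_i\partial_ju$ and $\Gamma$ tend to zero, and so does $b^k_{ij}$. By (14), $b^k_{ij}=0$.

The products $z_k=\hat\gamma(v_i,v_j)$ now satisfy the closed system

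$$
\partial_kz_k=(b^i_{ki}+b^j_{kj})\,z_k+b^k_{ki}\,z_i+b^k_{kj}\,z_j .
$$

Its coefficients are $O(w_k)$. Also $z_k\to0$ as $x^k\to\infty$, because $\partial_iu$, $\partial_ju$ and $\hat\gamma-\delta$ tend to zero. A second use of (14) gives $z_k=0$. So $\hat\gamma$ is diagonal in the coordinates $x$.

Finally, $\partial_i\ln|v_j|=b^j_{ij}=O(w_i)$. Far out, where the cutoff has no effect, restore the conformal factor. It adds only $O(|x|^{-2})=O(w_i)$ to $\partial_i\ln H_j$. Thus (C3) holds, (C1) follows from (17) and (21), and (C2) holds because $K=0$.

### 4.5 General Case Conclusion

**Result 2.** *A vacuum line element that is diagonal and Cartesian at infinity is static, and observers at rest in its grid are the static observers. Conversely, every asymptotically flat static field has such a chart on a full neighborhood of spatial infinity.*

Neither direction assumes any spatial symmetry. The first does not assume stationarity.

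## 5 THE SPEED OF LIGHT

By Section 2.1, each statement above is also a statement about the component speed (1). Any chart of Kerr that covers a sphere or disc as in Result 1 contains light rays with $v\neq c$. For every isolated static field, on the other hand, one chart gives $v=c$ in all directions throughout the far zone.

Removing the time-space cross terms alone does not suffice. In Kerr, the substitution $\varphi=\varphi'+\varpi t$, with $\varpi=-g_{t\varphi}/g_{\varphi\varphi}$, removes all of them. Result 1 shows that some cross term must always survive. Time-orthogonal frames and diagonal frames, which are treated together in [1], are thus different classes. None of this affects the speed measured with local rulers and Einstein-synchronized clocks, which is always $c$ [15]. It is the rule (1) that fails.

How small can the failure be made? Put $\hat g_{\mu\nu}=g_{\mu\nu}/\sqrt{|g_{\mu\mu}g_{\nu\nu}|}$. For a ray whose spatial physical components point along the unit vector $n$, to first order in the cross terms,

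$$
v-1=-\sum_i\hat g_{0i}n^i-\sum_{i<j}\hat g_{ij}n^in^j .
$$

The largest error at an event is therefore comparable to the largest cross term.

Write $O_2(|x|^{-q})$ for a quantity whose spacetime derivatives of order $n\le2$ are $O(|x|^{-q-n})$. Consider a vacuum far zone with $g-\eta=O_2(|x|^{-\tau})$ for some $\tau>0$, and with cross terms $O_2(|x|^{-q})$, $q>0$.

The diagonal part $\bar g$ has Ricci tensor $O(|x|^{-q-2})$. It therefore satisfies (15) with a right side of that size. On the outward octant with corner $x$, estimate (14) applies with $F=O(|x|^{-q-1})$. So the extrinsic curvature of $\bar g$ is $O(|x|^{-q-1})$. That of $g$ differs from it by terms of the same order.

The ADM momentum is a surface integral of $K-(\mathrm{tr}K)\gamma$. The angular momentum is the same integral with one further factor of $x$. We conclude the following.

**Result 3.** *In such a chart $K=O(|x|^{-q-1})$. The ADM momentum integrals vanish if $q>1$, and the angular momentum integrals vanish if $q>2$.*

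Both exponents are sharp. Boosted Schwarzschild in isotropic coordinates has $q=1$ and nonzero momentum. Kerr, in Cartesian coordinates built from $(r-M,\theta,\varphi)$, has $q=2$ and angular momentum $Ma$.

## 6 SUMMARY

Rescaled coordinate components give the speed $c$ in every direction exactly when the line element is diagonal. For isolated bodies:

1) Every asymptotically flat static field has one diagonal chart covering its far zone, so the conclusions of [1] hold throughout that zone.

2) Among vacuum fields, only static ones have a diagonal chart that is Cartesian at infinity.

3) A rotating Kerr black hole has no diagonal chart that covers an enclosing sphere or a closed hemisphere, and none with a polar axis, whatever the chart's time dependence or behavior at infinity.

4) In an asymptotically Minkowskian vacuum chart, the cross terms cannot be $O_2(|x|^{-q})$ with $q>1$ if the momentum is nonzero, or with $q>2$ if the angular momentum is nonzero.

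Whether Kerr has a diagonal chart on some smaller open set remains open.
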